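# A short second-moment analysis of ShockHash

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann, Sanders and Walzer showed that ShockHash builds a minimal perfect hash function of $n\log_2 e+O(\log n)$ bits in expected time $O(n(e/2)^n)$, and that bipartite ShockHash does so in expected time $O(1.166^n)$. We give a short, self-contained proof of both results, with slightly stronger bounds. The hardest step is to show that two pools of $(e/2)^{n/2}$ random functions contain a compatible pair with constant probability. It reduces to one exact formula and the triangle inequality.

## 1. The algorithms and the results

Let $S$ be a set of $n$ keys. A *minimal perfect hash function* (MPHF) maps $S$ bijectively to the cells $[n]=\{1,\dots,n\}$. We use the model of [1]: seeds index independent, fully random hash functions, which take no space and are evaluated in constant time. The number $n$ is known to the decoder. Throughout, put

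$$\kappa=(e/2)^{n/2}=(1.1658\ldots)^n .$$

**Plain ShockHash.** Call a pair $h_0,h_1:S\to[n]$ *successful* if there is an $f:S\to\{0,1\}$ for which $x\mapsto h_{f(x)}(x)$ is a bijection. The algorithm tries independent pairs until one is successful. It stores the seed of that pair and a *retrieval structure*, which returns $f(x)$ for every $x\in S$.

**Bipartite ShockHash.** Let $n=2m$. Call $l,r:S\to[m]$ *compatible* if, for some $A\subseteq S$, the function $l$ maps $A$ bijectively to $[m]$ and $r$ maps $S\setminus A$ bijectively to $[m]$. Sending $x\in A$ to $l(x)$ and $x\notin A$ to $m+r(x)$ then gives an MPHF. Compatibility is symmetric, and compatible functions are surjective.

The algorithm evaluates independent functions $g_1,g_2,\ldots:S\to[m]$ in turn. It discards those that are not surjective, and tests each surjective one against all earlier surjective ones. At the first compatible pair it stores the two seeds and a retrieval structure for the indicator function $f$ of $S\setminus A$.

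**Theorem 1 (success probabilities).**

(a) For every $n\ge1$, a random pair $h_0,h_1:S\to[n]$ is successful with probability at least $\kappa^{-2}=(2/e)^n$.

(b) Let $n=2m$ and $k\ge1$. Let $l_1,\dots,l_k,r_1,\dots,r_k:S\to[m]$ be independent random functions. Then

$$\Pr\big(\text{some pair } l_i,r_j \text{ is compatible}\big)\ \ge\ \left(\frac{k}{k+\kappa-1}\right)^2 .$$

In particular, this probability exceeds $1/4$ whenever $k\ge\lfloor\kappa\rfloor$.

**Theorem 2 (main theorem).** Plain ShockHash takes expected time $O(n(e/2)^n)$. Bipartite ShockHash takes expected time $O(n(e/2)^{n/2})$, which is $O(1.166^n)$. In both cases the MPHF can be stored in $n\log_2e+O(1)$ bits in expectation.

As in [1], the bipartite analysis takes $n$ even. For odd $n$, one can add a dummy key, store its cell, and subtract one from all larger outputs. This costs $O(\log n)$ more bits.

### Previous work

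Both algorithms and their first analysis are due to Lehmann, Sanders and Walzer [1, 2]. All numbering and comparisons here refer to the arXiv text of [1].

| Quantity | Bound in [1] | Bound here |
|---|---|---|
| Success of one plain pair | $\frac{\sqrt\pi}{e}(2/e)^n$ (Thm. 8) | $(2/e)^n$ |
| Success of one bipartite pair | $\frac{\sqrt{2\pi}}{e}(2/e)^n$ (proof of Thm. 10) | $(2/e)^n$ |
| Success of two pools of size $\kappa$ | $>0.17$ for large even $n$ (Thm. 25) | $>1/4$ for all even $n$ |
| Plain time | $O(n(e/2)^n)$ (Thm. 26) | the same |
| Bipartite time | $O(1.166^n)$ (Thm. 27) | $O(n(e/2)^{n/2})$ |
| Space | $n\log_2e+O(\log n)$ | $n\log_2e+O(1)$ |

Theorem 10 of [1] is printed with $\sqrt n$ in place of $\sqrt{2\pi}$, owing to a slip in the last equality of its proof. The appendix shows that the printed bound is false for large $n$. The slip does not affect the main theorem.

The proofs in [1] run as follows.

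- **One pair.** The proof passes to the configuration model, peels the cuckoo graph, and solves a recurrence for the cycles of a random 2-regular graph. There is also a short proof for the plain case by Cayley's formula [1, Thm. 2], but it loses a factor of order $\sqrt n$ and does not treat pools.
- **Pools.** The proof in [1, §6.5] uses fourteen further auxiliary statements and suppresses polynomial factors. It excludes a class of "promiscuous" functions, compares bipartite and non-bipartite peeling processes, and applies inclusion–exclusion and Bernstein's inequality.
- **Running time.** The proof also uses Walzer's estimate of the probability that a random function is surjective [3].

Hermann's later analysis of the related MorphisHash [4] also uses the configuration model, and concerns the non-bipartite case. I know of no earlier, simpler proof of the pool theorem.

### What is new

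The contribution is the proof of Theorem 1. Like [1], we count solutions, and the first moment is theirs. The difference is the conditioning. They condition on the *existence* of a solution, which requires understanding random pseudoforests. We condition on *one specified* solution, which leaves all unused hash values independent and uniform.

This standard form of the second moment method gives an exact formula, for whole pools as easily as for one pair. No random graph theory, degree sequences, exceptional functions or concentration bounds are needed. The only estimate we import is Stirling's.

Section 3 derives Theorem 2 by standard means. It analyses the actual algorithm, with a single growing pool and a random stopping time.

## 2. Proof of Theorem 1

### 2.1 Two small lemmas

The first lemma is the conditional expectation inequality; see [5, Ch. 6].

**Lemma 3.** Let $X$ count how many of finitely many events $E_w$ occur, each of positive probability. If $\mathbb E[X\mid E_w]\le D$ for all $w$, then $\Pr(X>0)\ge \mathbb EX/D$.

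*Proof.* When $X>0$ we have $\sum_w \mathbf 1_{E_w}/X=1$. Hence

$$\Pr(X>0)=\sum_w\Pr(E_w)\,\mathbb E[1/X\mid E_w].\tag{1}$$

By Jensen's inequality, $\mathbb E[1/X\mid E_w]\ge1/D$. ∎

For $M\ge 1$ and $t\ge0$, define

$$a_t(M)=\binom Mt\frac{t!}{M^t}=\prod_{i=0}^{t-1}\Big(1-\frac iM\Big)\in[0,1].$$

The sum of these numbers is one plus Ramanujan's $Q$-function [6, §1.2.11.3]. We need only a crude bound.

**Lemma 4.** $\sum_{t=0}^M a_t(M)\le2\sqrt M$.

*Proof.* Write $a_t=a_t(M)$. Since $ta_t=M(a_t-a_{t+1})$, telescoping gives $\sum_t ta_t=M$. Therefore

$$\Big(\sum_t a_t\Big)^2\le\sum_{s,t}a_{\max(s,t)}=\sum_t(2t+1)a_t\le 2M+(M+1)\le4M.\qquad∎$$

Finally, put $\mu=2^n\,n!/n^n$. Then $\kappa^2\mu=n!\,e^n/n^n$, so Stirling's bounds give, for all $n\ge1$,

$$2\sqrt n\ \le\ \kappa^2\mu\ \le\ e\sqrt n.\tag{2}$$

### 2.2 One pair: proof of (a)

For $f:S\to\{0,1\}$, let $E_f$ be the event that $x\mapsto h_{f(x)}(x)$ is a bijection. Let $X$ count the events that occur. Each has probability $n!/n^n$, so $\mathbb EX=\mu$.

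Condition on $E_f$. The unused values $h_{1-f(x)}(x)$ remain independent and uniform. Suppose $f'$ differs from $f$ on exactly $t$ keys. Then $E_{f'}$ holds if and only if the unused values of these keys refill the $t$ cells that they vacate. This has probability $t!/n^t$. By Lemma 4 and (2),

$$\mathbb E[X\mid E_f]=\sum_{t=0}^n\binom nt\frac{t!}{n^t}\le2\sqrt n\le\kappa^2\mu .$$

Lemma 3 gives $\Pr(X>0)\ge\kappa^{-2}$. ∎

### 2.3 Two pools: proof of (b)

For an $m$-element set $B\subseteq S$, let $L_B$ be the number of indices $i$ such that $l_i$ is bijective on $B$. Let $R_B$ be the number of indices $j$ such that $r_j$ is bijective on $S\setminus B$. Then

$$X=\sum_{|B|=m}L_BR_B$$

counts how many of the events

$$E_{i,j,A}=\{\,l_i\text{ is bijective on }A\text{ and }r_j\text{ is bijective on }S\setminus A\,\},\qquad |A|=m,$$

occur. A compatible pair exists exactly when $X>0$. With $q=m!/m^m$ we have $\binom{2m}{m}q^2=n!/m^n=\mu$, so

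$$\mathbb EX=k^2\mu .$$

Condition on $E=E_{i,j,A}$. This imposes one condition on $l_i|_A$ and a separate condition on $r_j|_{S\setminus A}$. So the two pools remain independent of each other, and all other hash values remain independent and uniform.

Fix $B$ with $|B\setminus A|=|A\setminus B|=t$. The function $l_i$ is bijective on $B$ if and only if the $t$ keys of $B\setminus A$ refill the cells $l_i(A\setminus B)$. This has probability $t!/m^t$. Each of the other $k-1$ left functions is bijective on $B$ with probability $q$. The same holds on the right, with $A\setminus B$ and $B\setminus A$ exchanged. Hence

$$\mathbb E[L_B\mid E]=\mathbb E[R_B\mid E]=\frac{t!}{m^t}+(k-1)q .$$

There are $\binom mt^2$ such sets $B$. We obtain the exact formula

$$\mathbb E[X\mid E]=\sum_{t=0}^m\binom mt^2\Big(\frac{t!}{m^t}+(k-1)q\Big)^2=\big\|a+(k-1)b\big\|_2^2 ,$$

where $a,b\in\mathbb R^{m+1}$ have coordinates $a_t=a_t(m)$ and $b_t=q\binom mt$.

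By Lemma 4, (2) and Vandermonde's identity,

$$\|a\|_2^2\le\sum_t a_t\le2\sqrt m\le\kappa^2\mu,\qquad\|b\|_2^2=q^2\binom{2m}m=\mu .$$

The triangle inequality gives $\mathbb E[X\mid E]\le(\kappa+k-1)^2\mu$. By Lemma 3,

$$\Pr(X>0)\ge\frac{k^2\mu}{(\kappa+k-1)^2\mu}=\Big(\frac k{k+\kappa-1}\Big)^2 .$$

If $k\ge\lfloor\kappa\rfloor$, then $\kappa-1<k$, so this exceeds $1/4$. ∎

## 3. Proof of Theorem 2

### 3.1 Testing a pair

In either variant, the usual cuckoo hashing procedure tests a pair and finds $f$ in time $O(n)$. Regard the $n$ cells as vertices and each key as an edge joining its two candidate cells. A loop contributes two to the degree.

While some vertex has degree one, its only key must be placed there, so we place it and delete both. What remains has as many edges as vertices, and no vertex of degree one. If it has an isolated vertex, there is no solution. Otherwise every degree is exactly two, and orienting each cycle completes a solution.

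By Theorem 1(a), plain ShockHash tests at most $\kappa^2$ pairs in expectation. Its search therefore takes expected time $O(n\kappa^2)$.

### 3.2 The bipartite search

**Number of functions evaluated.** Let $T$ be the least $j$ such that $g_j$ is compatible with an earlier function. Discarding non-surjective functions loses no compatible pair, so the algorithm evaluates exactly $T$ functions.

Cut $g_1,g_2,\ldots$ into blocks of length $2\lceil\kappa\rceil$. By Theorem 1(b), each block independently contains a compatible pair with probability at least $1/4$. So $T$ is at most $2\lceil\kappa\rceil$ times a geometric variable of mean at most $4$, and

$$\mathbb ET=O(\kappa),\qquad \mathbb E[T^2]=O(\kappa^2).\tag{3}$$

**Number of pairs tested.** Let $Y$ be the number of pairs tested, and let $\sigma$ be the probability that a random function $S\to[m]$ is surjective.

If the pair $i<j$ is tested, then $g_i$ is surjective, $g_j$ is surjective, and the other $j-2$ functions among $g_1,\dots,g_j$ contain no compatible pair. These three events are independent, and the last has probability $\Pr(T\ge j-1)$. Thus

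$$\mathbb EY\le\sigma^2\sum_{j\ge2}(j-1)\Pr(T\ge j-1)=\sigma^2\,\mathbb E\Big[\frac{T(T+1)}2\Big]=O(\sigma^2\kappa^2).$$

To bound $\sigma$, sum over the preimage sizes $d_1,\dots,d_m$ and use the standard generating function bound. For every $z>0$,

$$\sigma=\frac{n!}{m^n}\sum_{\substack{d_1+\dots+d_m=n\\ d_1,\dots,d_m\ge1}}\frac1{d_1!\cdots d_m!}\ \le\ \mu\,z^{-n}\Big(\sum_{d\ge1}\frac{z^d}{d!}\Big)^m=\mu\Big(\frac{e^z-1}{z^2}\Big)^m .$$

At $z=3/2$ the last fraction is $1.547\ldots<1.55$. By (2),

$$\sigma\kappa\le e\sqrt n\,\kappa^{-1}\,1.55^m=e\sqrt n\,(3.1/e)^{n/2}.$$

Since $3.1/e<1.141$ and $\kappa>1.165^n$, we get $\mathbb EY=O(n\cdot1.141^n)=O(\kappa)$.

Evaluating and filtering a function takes time $O(n)$, as does testing a pair. The expected search time is therefore $O(n\,\mathbb ET+n\,\mathbb EY)=O(n\kappa)$.

### 3.3 Storage

**The seeds.** As in [1], use a Golomb–Rice code: write $\lfloor s/2^\beta\rfloor$ in unary and $s\bmod2^\beta$ in binary. This takes at most $\beta+1+s/2^\beta$ bits. If $\mathbb Es=O(K)$ with $K\ge 1$, then $\beta=\lceil\log_2K\rceil$ gives expected length at most $\log_2K+O(1)$.

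Plain ShockHash stores one seed of mean at most $\kappa^2$. By (3), bipartite ShockHash stores two seeds of mean $O(\kappa)$. In either case the expected cost is at most

$$2\log_2\kappa+O(1)=n\log_2e-n+O(1)\ \text{ bits.}$$

**The function $f$.** We use retrieval by linear algebra [7, 8]. Try fresh hash functions $v$ with values in $\mathbb F_2^n$ until the vectors $v(x)$, $x\in S$, form a basis. Each try succeeds with probability

$$\prod_{i=1}^n(1-2^{-i})\ge\frac12\Big(1-\sum_{i\ge2}2^{-i}\Big)=\frac14 .$$

Solve $\langle v(x),y\rangle=f(x)$ for all $x\in S$ by Gaussian elimination. Store $y\in\mathbb F_2^n$, and store the number of tries in unary. In expectation this takes at most $n+4$ bits and time $O(n^3)$, which is within both time bounds. A query recovers $f(x)$ by one inner product.

The total expected space is at most $n\log_2e+O(1)$ bits. This proves Theorem 2. ∎

Any other retrieval structure, such as the constant-query-time one used in [1], can be substituted at the cost of its own redundancy.

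## Appendix. The factor $\sqrt n$ in Theorem 10 of [1]

Nothing above depends on this appendix. For one random pair $l,r:S\to[m]$, Theorem 1(b) with $k=1$ gives a compatibility probability of at least $(2/e)^n$. The following shows that the printed bound $(2/e)^n\sqrt n/e$ cannot hold for large $n$.

**Proposition 5.** As $n=2m\to\infty$, a random pair $l,r:S\to[m]$ is compatible with probability $o\big(\sqrt n\,(2/e)^n\big)$.

*Proof.* Use the notation of Section 2.3 with $k=1$. Condition on $E_{1,1,A}$ and on the two bijections $l|_A$ and $r|_{S\setminus A}$. Every cell now holds one key. Let $\varphi$ send each cell to the other candidate cell of its key. The values of $\varphi$ are independent, and each is uniform on the opposite half of the table.

Let $c$ be the number of cycles of $\varphi$. Moving the keys along any one cycle gives another solution, and different cycles give different solutions. So $X\ge1+c$.

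There are $\big(m(m-1)\cdots(m-t+1)\big)^2/t$ possible directed cycles of length $2t$, each present with probability $m^{-2t}$. Hence

$$\lambda:=\mathbb Ec=\sum_{t=1}^m\frac{a_t(m)^2}t\longrightarrow\infty ,$$

because $a_t(m)\to1$ for each fixed $t$.

Two distinct possible cycles occur independently if they are vertex-disjoint, and cannot both occur otherwise. So $\operatorname{Var}c\le\lambda$, and Chebyshev's inequality gives

$$\mathbb E\Big[\frac1{1+c}\Big]\le\Pr(c<\lambda/2)+\frac2\lambda\le\frac6\lambda .$$

By (1) and (2), $\Pr(X>0)\le6\mu/\lambda=o\big(\sqrt n\,(2/e)^n\big)$. ∎
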